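\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[hypertexnames=false,colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
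\newcommand{\ii}{\mathrm{i}}
\newcommand{\trans}{^\top}
\newcommand{\tl}{\widetilde{l}}
\newcommand{\dto}{\stackrel{d}{\to}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}

\begin{document}
\title{A short proof of the phase transition of Schott's statistic\\ for heavy-tailed data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Pan and Wang showed that Schott's statistic, the trace of the squared sample correlation matrix, is asymptotically normal for regularly varying populations of every index $\alpha>0$, with a variance that changes form at $\alpha=3$. We give a short, self-contained proof that treats symmetric data and centralized non-symmetric data together. One fourth-moment identity leads directly to the differential equation of the Gaussian characteristic function. No martingale theory is used, and no moment of order higher than four is computed for the self-normalized variables. The proof also gives the studentized limit theorem, and for $\alpha>3$ it needs no relation between the dimension and the sample size.
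\end{abstract}

\noindent\textbf{Keywords:} Central limit theorem, Degenerate U-statistic, Regular variation, Sample correlation matrix, Schott's statistic

\medskip
\noindent\textbf{Mathematics Subject Classification:} 62H10, 60F05

\section{Introduction}
Let $n$ independent observations of a $p$-dimensional population form the rows of a data matrix, and let $\X_1,\ldots,\X_p\in\mR^n$ be its columns. We wish to test
\begin{align*}
H_0:\ \text{the $p$ coordinates of the population are independent}.
\end{align*}
The sample correlation matrix is
\begin{align*}
\R=\left(\frac{\X_i\trans\X_j}{\|\X_i\|\,\|\X_j\|}\right)_{p\times p},
\end{align*}
and its centralized version $\widetilde{\R}$ is obtained by first subtracting from each column its sample mean. The test of \cite{schott2005} rejects $H_0$ when the sum of the squared correlations is large. For centered Gaussian data with $p/n\to y\in(0,\infty)$, his limit theorem reads
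\begin{align}\label{eq:schott}
\frac{n}{2p}\left(\tr(\R^2)-p-\frac{p(p-1)}{n}\right)\dto N(0,1).
\end{align}

When $p$ and $n$ are comparable, \eqref{eq:schott} extends to i.i.d.\ entries with a finite fourth moment \citep{gao2017}, and to regularly varying entries with $x^3\Prob(|X|>x)\to0$ \citep{li2024}. \cite{chen2026} then treated every tail index $\alpha>0$. They obtained a central limit theorem (CLT) for $\tr(\R^2)$ under symmetry and for $\tr(\widetilde{\R}^2)$ in general, with a variance that depends on the tail when $\alpha\le3$. They verify the conditions of the martingale CLT once for each statistic, using mixed moments of self-normalized variables up to order eight. Their passage to centralized data takes separate arguments for $\alpha>1$ and $\alpha\le1$.

The closest other work is \cite{heiny2026}, which concerns symmetric data. There the statistic is split into two uncorrelated parts, and the Gaussian limits are again derived from martingale theory and mixed moments. That paper also shows that no growth condition on $p$ is needed for $\alpha>3$, and finds a non-Gaussian limit at the critical growth rate for $\alpha\in(0,3)\setminus\{2\}$. It discusses earlier partial results of Seo and of Jiang and Pham.

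Our aim is a simpler proof of the theorems of \cite{chen2026}. Both statistics, once centered, are sums $2\sum_{i<j}h_{ij}$ with
\begin{align*}
h_{ij}=(\U_i\trans\U_j)^2-1/d,
\end{align*}
where the $\U_i$ are i.i.d.\ unit vectors and $d$ is $n$ or $n-1$. The proof rests on three observations.
\begin{enumerate}
\item In both cases the quartic form $\E(\x\trans\U_1)^4$ is a combination of $\sum_kx_k^4$ and $\|\x\|^4$. This gives $\sigma^2=\E h_{12}^2$, and shows that the operator norm of the kernel is $O(\sigma/\sqrt n)$ for every population.
\item The operator norm bound yields $\phi'(t)=-t\phi(t)+o(1)$ for the characteristic function of the standardized sum, provided that single terms are negligible. Negligibility needs no higher moments. If the variance of the sum diverges, it comes from $|h_{12}|\le1$. If the tails are light, it comes from the classical CLT for one correlation coefficient.
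\item The tail enters the variance only through the number $\E\sum_kU_{1k}^4$. An exponential bound and the triangle inequality in $\ell_4$ show that centralization does not change its asymptotics, for all $\alpha$ at once.
\end{enumerate}
As a by-product, the growth condition of \cite{chen2026} for $3<\alpha\le5$ is removed for the centralized and studentized statistics as well.

Several ingredients have classical sources. Normal limits of degenerate U-statistics under spectral conditions are due to \cite{hall1984} and \cite{dejong1987}, and Proposition~\ref{prop:clt} is a criterion of their type. We prove it by the differential equation method of \cite{tikhomirov1980}, a variant of Stein's method. The fourth moment of a correlation coefficient under permutations goes back to \cite{pitman1937}. The asymptotics in Proposition~\ref{prop:q} are known through Laplace transforms \citep{fuchs2001,albrecher2007}, and the exponential bound \eqref{eq:ld} is a crude form of the self-normalized large deviations of \cite{shao1997}. All of these steps are proved below.

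We write $\|\cdot\|$, $\|\cdot\|_4$ and $\|\cdot\|_F$ for the Euclidean, $\ell_4$ and Frobenius norms, and $u_n\sim v_n$ for $u_n/v_n\to1$. Positive constants $c,C$ do not depend on $n$ or $p$ and may change from line to line.

\section{Main results}
Throughout, $n\to\infty$ and $p=p_n\to\infty$.

\begin{assumption}\label{ass}
The entries $X_{ik}$ of $\X_1,\ldots,\X_p$ are i.i.d.\ copies of a variable $X$ with
\begin{align*}
\Prob(|X|>x)=x^{-\alpha}l(x),\qquad x>0,
\end{align*}
where $\alpha>0$ and $l$ is slowly varying. If $\E X^2<\infty$, then $\E X=0$ and $\E X^2=1$.
\end{assumption}

The last requirement is only a normalization: $\R$ is invariant under scaling, $\widetilde\R$ is also invariant under shifts, and a shift changes $l$ by a factor tending to one. For $\alpha\ge2$, put $m(y)=\E\min(X^2,y)$ and choose $a_n\to\infty$ with
\begin{align*}
n\,m(a_n)/a_n\to1.
\end{align*}
If the variance is finite, then $a_n\sim n$. If $\alpha=2$, then $m(y)=2\tl(\sqrt y)$ with $\tl(x)=\int_0^xl(t)t^{-1}dt$, so $a_n$ is the sequence used by \cite{chen2026}. Their variance is
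\begin{align*}
V_n(\alpha)=\begin{cases}
2(1-\alpha/2)^2p^2/n,&\alpha<2,\\
l^2(\sqrt{a_n})\,p^2/\{2n\,\tl^{\,2}(\sqrt{a_n})\},&\alpha=2,\\
\alpha^2\Gamma^2(2-\alpha/2)\Gamma^2(\alpha/2)\,l^2(\sqrt n)\,p^2/(2n^{\alpha-1}),&2<\alpha<3,\\
4p^2/n^2+9\pi^2l^2(\sqrt n)\,p^2/(8n^2),&\alpha=3,\\
4p^2/n^2,&\alpha>3.
\end{cases}
\end{align*}

We use one notation for the two cases:
\begin{itemize}
\item[(S)] $X$ is symmetric, $\bP=\bI_n$ and $d=n$;
\item[(G)] $X$ is general, $\bP=\bI_n-n^{-1}\one_n\one_n\trans$ and $d=n-1$.
\end{itemize}
Define
\begin{align*}
\U_i=\frac{\bP\X_i}{\|\bP\X_i\|},\qquad T=\sum_{i,j=1}^p(\U_i\trans\U_j)^2,\qquad q_n=\E\|\U_1\|_4^4\in[1/n,1].
\end{align*}
Then $T=\tr(\R^2)$ in case (S) and $T=\tr(\widetilde\R^2)$ in case (G). If $X$ has atoms, a denominator can vanish, which happens with probability at most $Cpe^{-cn}$. We condition on the event that $T$ is defined. This keeps the $\U_i$ i.i.d., and it makes no difference to the limits when $\log p=o(n)$.

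\begin{proposition}\label{prop:var}
Under Assumption~\ref{ass}, in both cases,
\begin{align*}
\E T=p+\frac{p(p-1)}{d},\qquad \var(T)\sim2p^2\left(\frac{q_n^2}{n}+\frac{2}{n^2}\right)\sim V_n(\alpha).
\end{align*}
\end{proposition}

\subsection{Symmetric distributions}
Our only condition on $p$ asks that either the tail be light or the variance be large:
\begin{align}\label{eq:cond}
\min\left\{n^{3/2}\,\Prob(|X|>\sqrt n),\ \frac{1}{V_n(\alpha)}\right\}\to0.
\end{align}

\begin{theorem}\label{thm:sym}
If Assumption~\ref{ass} and \eqref{eq:cond} hold and $X$ is symmetric, then
\begin{align*}
\frac{\tr(\R^2)-p-p(p-1)/n}{\sqrt{V_n(\alpha)}}\dto N(0,1).
\end{align*}
\end{theorem}

\begin{remark}[Ratio condition]
The hypotheses of \cite{chen2026} imply \eqref{eq:cond}. The first term of the minimum equals $n^{(3-\alpha)/2}l(\sqrt n)$, so \eqref{eq:cond} always holds for $\alpha>3$. For $\alpha<3$ it says that $V_n(\alpha)\to\infty$, which is equivalent to their condition
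\begin{align*}
\begin{cases}
n/p^2\to0,&\alpha<2,\\
n\,\tl^{\,2}(\sqrt{a_n})/\{p^2l^2(\sqrt{a_n})\}\to0,&\alpha=2,\ \E X^2=\infty,\\
n^{\alpha-1}/\{p^2l^2(\sqrt n)\}\to0,&2\le\alpha<3,\ \E X^2<\infty.
\end{cases}
\end{align*}
For $\alpha=3$, write $l_n=l(\sqrt n)$. They assume $\theta_n:=nl_n/\{p(l_n^2+2)\}\to0$. Since
\begin{align*}
\frac1{V_n(3)}\le\frac{n^2}{p^2(l_n^2+2)}=\theta_n^2\left(1+\frac{2}{l_n^2}\right),
\end{align*}
$1/V_n(3)$ tends to zero along the indices with $l_n\ge\epsilon$, for each $\epsilon>0$. This gives \eqref{eq:cond}.
\end{remark}

\subsection{General distributions with centralized data}
After centralization, symmetry is not needed.

\begin{theorem}\label{thm:gen}
If Assumption~\ref{ass} and \eqref{eq:cond} hold, then
\begin{align*}
\frac{\tr(\widetilde\R^2)-p-p(p-1)/(n-1)}{\sqrt{V_n(\alpha)}}\dto N(0,1).
\end{align*}
\end{theorem}

\subsection{Estimation of the asymptotic variance}
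Replacing $q_n$ in Proposition~\ref{prop:var} by a sample mean gives the estimator of \cite{chen2026},
\begin{align*}
\widehat V=2p^2\left(\frac{\bar Q^2}{n}+\frac2{n^2}\right),\qquad \bar Q=\frac1p\sum_{i=1}^p\|\U_i\|_4^4.
\end{align*}

\begin{theorem}\label{thm:stud}
If Assumption~\ref{ass} and \eqref{eq:cond} hold, then $\widehat V/V_n(\alpha)\to1$ in probability in both cases. Hence Theorems~\ref{thm:sym} and~\ref{thm:gen} remain true with $\widehat V$ in place of $V_n(\alpha)$.
\end{theorem}

\section{Application}
Let $z_\tau$ be the upper $\tau$-quantile of $N(0,1)$. By Theorem~\ref{thm:stud}, the test that rejects $H_0$ when
\begin{align*}
\tr(\widetilde\R^2)>p+\frac{p(p-1)}{n-1}+z_\tau\sqrt{\widehat V}
\end{align*}
has asymptotic size $\tau$ under Assumption~\ref{ass} and \eqref{eq:cond}, for continuous and discrete populations alike. Condition \eqref{eq:cond} holds for every $\alpha$ if $p/n\to\infty$, and for every $\alpha\ne3$ if $p/n$ is bounded away from zero. Simulations of this test can be found in \cite{chen2026}.

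\section*{Appendix}
\setcounter{section}{0}
\setcounter{equation}{0}
\def\theequation{A.\arabic{equation}}
\def\thesection{A\arabic{section}}

Besides the classical CLT, the law of large numbers and L\'evy's continuity theorem, we use four textbook facts.
\begin{itemize}
\item \emph{Potter's bound} \citep[Theorem 1.5.6]{bingham1989}. If $g$ is positive and monotone on $[1,\infty)$ and regularly varying with index $\rho$, then for each $\eta>0$ there is a $C$ with $g(x)/g(y)\le C\max\{(x/y)^{\rho-\eta},(x/y)^{\rho+\eta}\}$ for all $x,y\ge1$.
\item \emph{Karamata's theorem} \citep[Proposition 1.5.9a]{bingham1989}. If $L$ is slowly varying and locally integrable on $[1,\infty)$, then $\int_1^yL(z)z^{-1}dz$ is slowly varying and of larger order than $L(y)$.
\item \emph{Hoeffding's inequality} \citep{hoeffding1963}. The average of $n$ bounded i.i.d.\ variables differs from its mean by more than a fixed positive amount with probability at most $2e^{-cn}$.
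\item \emph{Uniform integrability} \citep[Theorem 3.6]{billingsley1999}. If $0\le\zeta_n\dto\zeta$ and $\E\zeta_n\to\E\zeta<\infty$, then the $\zeta_n$ are uniformly integrable.
\end{itemize}

\section{Asymptotics of self-normalized variables}
This section determines $q_n$. Let $\X=(X_1,\ldots,X_n)\trans$ consist of i.i.d.\ copies of $X$, without any conditioning. With the convention $0/0=0$, put
\begin{align*}
S_n=\sum_{k=1}^nX_k^2,\qquad \Y=\X/\sqrt{S_n},\qquad q_n^\circ=\E\|\Y\|_4^4.
\end{align*}

\begin{proposition}\label{prop:q}
Under Assumption~\ref{ass}, $q_n^\circ\to1-\alpha/2$ for $\alpha<2$, $q_n^\circ=o(n^{-1/2})$ for $\alpha>3$, and
\begin{align*}
q_n^\circ\sim\Gamma(2-\alpha/2)\Gamma(1+\alpha/2)\,n\,\Prob(X^2>a_n)\qquad\text{for }2\le\alpha\le3.
\end{align*}
\end{proposition}

\begin{proof}
Put $Z=X^2$, $\beta=\alpha/2$ and $f_k(y)=\E[\{Z/(Z+y)\}^k]$ for $k=1,2$. Integrating out one coordinate gives
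\begin{align}\label{eq:f}
q_n^\circ=n\E f_2(S_{n-1}),\qquad \Prob(S_n>0)=n\E f_1(S_{n-1}).
\end{align}
For $\beta<k$ and $y\to\infty$, dominated convergence gives
\begin{align}\label{eq:beta}
\frac{f_k(y)}{\Prob(Z>y)}=\int_0^\infty\frac{\Prob(Z>ty)}{\Prob(Z>y)}\,\frac{kt^{k-1}}{(1+t)^{k+1}}\,dt\to\frac{\Gamma(k-\beta)\Gamma(1+\beta)}{\Gamma(k)}.
\end{align}
Indeed, the ratio of probabilities tends to $t^{-\beta}$. By Potter's bound it is at most $C\max(1,t^{-\beta-\eta})$ for $y\ge1$, where $\beta+\eta<k$. (When $ty<1$, use $1/\Prob(Z>y)\le Cy^{\beta+\eta}$.)

Suppose that $\alpha<2$. By \eqref{eq:beta}, $f_2(y)/f_1(y)\to1-\beta$. For fixed $K$ we have $n\Prob(S_{n-1}\le K)\le n\Prob(Z\le K)^{n-1}\to0$. Comparing the two identities in \eqref{eq:f} therefore gives $q_n^\circ\to1-\beta$.

Suppose that $\alpha\ge2$. The function $m(y)=\int_0^y\Prob(Z>z)dz$ is slowly varying and $y\Prob(Z>y)=o(m(y))$. This is clear if $\E Z<\infty$ and is Karamata's theorem otherwise. Truncate the terms of $S_{n-1}$ at $a_n$. This changes the sum with probability at most $n\Prob(Z>a_n)\to0$. The truncated sum has mean $(n-1)m(a_n)\sim a_n$ and variance at most $2n\int_0^{a_n}z\Prob(Z>z)dz=o(a_n^2)$. Thus $S_{n-1}/a_n\to1$ in probability.

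Since $f_2(y)$ decreases and $y^2f_2(y)$ increases, the ratio $f_2(S_{n-1})/f_2(a_n)$ lies between $1$ and $(a_n/S_{n-1})^2$, so it tends to one in probability. As $f_2\le1$, the ratio is also at most $\max(1,\Theta_n^2)/f_2(1)$, where $\Theta_n=a_n/\max(S_{n-1},1)\le a_n$. For $1\le t\le a_n$ and $y=a_n/t$,
\begin{align*}
\Prob(\Theta_n\ge t)\le\E e^{1-S_{n-1}/y}\le\exp\left\{1-\frac{(n-1)m(y)}{2y}\right\}\le e^{1-c\sqrt t}.
\end{align*}
Here we used $1-e^{-x}\ge\min(x,1)/2$ and Potter's bound $m(y)\ge c\,m(a_n)/\sqrt t$. The ratio is therefore uniformly integrable, and $q_n^\circ\sim nf_2(a_n)$.

For $\alpha\le3$, apply \eqref{eq:beta}. For $\alpha>3$, choose $\gamma$ with $3/2<\gamma<\min(\beta,2)$. Then $nf_2(a_n)\le na_n^{-\gamma}\E Z^\gamma=o(n^{-1/2})$.
\end{proof}

\begin{proposition}\label{prop:center}
Under Assumption~\ref{ass}, $q_n\sim q_n^\circ$ in both cases.
\end{proposition}

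\begin{proof}
In case (S), $q_n=q_n^\circ/\Prob(S_n>0)$. In case (G), fix $\epsilon\in(0,1)$. We claim that
\begin{align}\label{eq:ld}
\Omega_n=\left\{\Big|\sum_{k=1}^nX_k\Big|<\epsilon\sqrt{nS_n}\right\}\quad\text{satisfies}\quad\Prob(\Omega_n^c)\le Ce^{-cn}.
\end{align}
Let $X'=X\,I(|X|\le K)$. For a sufficiently large fixed $K$,
\begin{align*}
\Prob(|X|>K)<\epsilon^2/4,\qquad |\E X'|<(\epsilon/2)(\E X'^2)^{1/2}.
\end{align*}
When $\E X^2<\infty$, the second inequality follows from $\E X=0$. Otherwise it follows from $\E X'^2\to\infty$ and the bound $\E|X'|\le L+\{\Prob(|X|>L)\E X'^2\}^{1/2}$, valid for all $L>0$. By Hoeffding's inequality, the sample versions of both inequalities hold outside an event of probability $Ce^{-cn}$. When they hold, the Cauchy--Schwarz inequality gives
\begin{align*}
\Big|\sum_kX_k\Big|\le\Big|\sum_kX_k'\Big|+\big(\#\{k:|X_k|>K\}\,S_n\big)^{1/2}<\epsilon\sqrt{nS_n}.
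\end{align*}
This proves \eqref{eq:ld}.

On $\Omega_n$, the average $\bar Y$ of the entries of $\Y$ satisfies $|\bar Y|<\epsilon/\sqrt n$. Hence
\begin{align*}
1-\epsilon^2\le\|\bP\Y\|^2\le1,\qquad \|\Y-\bP\Y\|_4=n^{1/4}|\bar Y|\le\epsilon n^{-1/4}\le\epsilon\|\Y\|_4.
\end{align*}
So $\U=\bP\Y/\|\bP\Y\|$ satisfies $1-\epsilon\le\|\U\|_4/\|\Y\|_4\le(1-\epsilon)^{-1}$ on $\Omega_n$. Both norms are at most one and $q_n\ge1/n$, so the contribution of $\Omega_n^c$ and the effect of conditioning are negligible. Take fourth powers and expectations, and let $\epsilon\to0$.
\end{proof}

\section{Quadratic forms in self-normalized vectors}
Let $H$ be the range of $\bP$. This section uses only that $\U_1$ is a unit vector in $H$ whose law is invariant under permutations of the coordinates and, in case (S), under changes of their signs. These invariances give
\begin{align*}
\E\,\U_1\U_1\trans=\bP/d.
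\end{align*}
Indeed, this matrix has trace one and is a combination of $\bI_n$ and $\one_n\one_n\trans$. It is diagonal in case (S) and annihilates $\one_n$ in case (G).

\begin{proposition}\label{prop:quad}
There are numbers $\kappa_1=q_n/n+O(n^{-2})$ and $\kappa_2=(1-q_n)/n^2+O(n^{-3})$ such that, for all $\x\in H$ and all real symmetric $\A=(A_{kj})$ with $\A=\bP\A\bP$,
\begin{align}
\E(\x\trans\U_1)^4&=\kappa_1\|\x\|_4^4+3\kappa_2\|\x\|^4,\label{eq:quartic}\\
\E(\U_1\trans\A\U_1)^2&=\kappa_1\sum_kA_{kk}^2+\kappa_2\left\{(\tr\A)^2+2\|\A\|_F^2\right\}.\label{eq:quad}
\end{align}
\end{proposition}

\begin{proof}
The function $\x\mapsto\E(\x\trans\U_1)^4$ on $\mR^n$ is a symmetric form of degree four. It is therefore a combination of $s_4$, $s_2^2$, $s_3s_1$, $s_2s_1^2$ and $s_1^4$, where $s_j=\sum_kx_k^j$. In case (G), $s_1$ vanishes on $H$. In case (S), the form is a symmetric quadratic form in $x_1^2,\ldots,x_n^2$, so it is a combination of $s_4$ and $s_2^2$. This proves \eqref{eq:quartic} for some $\kappa_1,\kappa_2$.

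Apply \eqref{eq:quartic} to $\x+t\y$ with $\x,\y\in H$. The coefficients of $t^2$ give
\begin{align*}
\E(\x\trans\U_1)^2(\y\trans\U_1)^2=\kappa_1\sum_kx_k^2y_k^2+\kappa_2\left\{\|\x\|^2\|\y\|^2+2(\x\trans\y)^2\right\},
\end{align*}
and \eqref{eq:quad} follows from the spectral decomposition of $\A$.

To find the constants, take $\A=\bP$ in \eqref{eq:quad} and $\x=\bP\mathbf{e}_1$ in \eqref{eq:quartic}. The left sides are $1$ and $\E U_{11}^4=q_n/n$, so
\begin{align*}
1&=\{1+O(n^{-1})\}\,n\kappa_1+\{1+O(n^{-1})\}\,n^2\kappa_2,\\
q_n&=\{1+O(n^{-1})\}\,n\kappa_1+O(n^{-1})\,n^2\kappa_2.
\end{align*}
The limiting linear system is invertible and $q_n\le1$. Hence $n\kappa_1=q_n+O(n^{-1})$ and $n^2\kappa_2=1-q_n+O(n^{-1})$.
\end{proof}

Now put
\begin{align*}
\B_i=\U_i\U_i\trans-\bP/d,\qquad h_{ij}=\tr(\B_i\B_j)=(\U_i\trans\U_j)^2-1/d,\qquad \sigma^2=\E h_{12}^2.
\end{align*}
Then $|h_{12}|\le1$, and $\E[h_{12}\mid\U_1]=0$ because $\E\B_2=\mathbf{0}$. In particular, the $h_{ij}$ with $i<j$ are centered and uncorrelated.

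\begin{proposition}\label{prop:kernel}
We have $\sigma^2\sim q_n^2/n+2/n^2$. Moreover, there is a number $\lambda=O(\sigma/\sqrt n)$ such that, for every bounded measurable complex function $F$,
\begin{align}\label{eq:op}
\E[h_{12}^2\mid\U_1]\le\lambda,\qquad \big|\E\,h_{12}F(\U_1)F(\U_2)\big|\le\lambda\,\E|F(\U_1)|^2.
\end{align}
\end{proposition}

\begin{proof}
Taking $\x=\U_2$ in \eqref{eq:quartic} and using $q_n\ge1/n$, we get
\begin{align*}
\sigma^2=\kappa_1q_n+3\kappa_2-d^{-2}=q_n^2/n+2/n^2+O(q_n/n^2).
\end{align*}
The error is negligible because $2q_n/n^2\le n^{-1/2}(q_n^2/n+1/n^2)$.

Let $\lambda=|\kappa_1|+2|\kappa_2|$, which is $O(q_n/n)=O(\sigma/\sqrt n)$. For a real symmetric $\A=\bP\A\bP$ with trace zero, $\tr(\A\B_1)=\U_1\trans\A\U_1$, so \eqref{eq:quad} gives
\begin{align}\label{eq:key}
\E\{\tr(\A\B_1)\}^2\le\lambda\|\A\|_F^2.
\end{align}
Each value of $\B_2$ is such a matrix and has $\|\B_2\|_F\le1$. This proves the first bound in \eqref{eq:op}.

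The left side of the second bound is $|\tr(\M^2)|\le\|\M\|_F^2$, where $\M=\E F(\U_1)\B_1$. For real $F$, \eqref{eq:key} with $\A=\M$ gives
\begin{align*}
\|\M\|_F^2=\E\,F(\U_1)\tr(\M\B_1)\le\{\lambda\,\E F(\U_1)^2\}^{1/2}\|\M\|_F,
\end{align*}
that is, $\|\M\|_F^2\le\lambda\E F(\U_1)^2$. For complex $F$, add these inequalities for the real and imaginary parts.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
We have $T=p+p(p-1)/d+2\sum_{i<j}h_{ij}$. This gives the mean and
\begin{align*}
\var(T)=2p(p-1)\sigma^2\sim2p^2(q_n^2/n+2/n^2).
\end{align*}
By Propositions~\ref{prop:q} and~\ref{prop:center}, $nq_n^2\to0$ for $\alpha>3$, and
\begin{align}\label{eq:qn}
q_n\sim\begin{cases}
1-\alpha/2,&\alpha<2,\\
l(\sqrt{a_n})/\{2\tl(\sqrt{a_n})\},&\alpha=2,\\
(\alpha/2)\Gamma(\alpha/2)\Gamma(2-\alpha/2)\,n^{1-\alpha/2}l(\sqrt n),&2<\alpha\le3.
\end{cases}
\end{align}
Thus $nq_n^2\to\infty$ for $\alpha<3$; for $\alpha=2$, note that $a_n=n^{1+o(1)}$ and so $q_n=n^{o(1)}$. For $\alpha=3$ we have $nq_n^2\sim(3\pi/4)^2l^2(\sqrt n)$. Substitution gives $V_n(\alpha)$ in every range.
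\end{proof}

\section{Proofs for symmetric and general distributions}
Let $N=\binom p2$ and
\begin{align*}
\xi_{ij}=\frac{h_{ij}}{\sigma\sqrt N},\qquad W=\sum_{i<j}\xi_{ij}=\frac{T-\E T}{\sqrt{\var(T)}}.
\end{align*}

\begin{proposition}\label{prop:clt}
We have $W\dto N(0,1)$ along any subsequence on which either
\begin{itemize}
\item[(a)] $p\sigma\to\infty$, or
\item[(b)] the variables $h_{12}^2/\sigma^2$ are uniformly integrable.
\end{itemize}
\end{proposition}

\begin{proof}
Separate the terms that involve $\U_1$ or $\U_2$:
\begin{align*}
W=\xi+L_1+L_2+W_0,\qquad \xi=\xi_{12},\qquad L_i=\sum_{j\ge3}\xi_{ij},\qquad W_0=\sum_{3\le i<j}\xi_{ij}.
\end{align*}
Put $\Delta=|\xi|+|L_1|+|L_2|$. Since $\E\xi^2=1/N$ and $\E L_i^2=(p-2)/N\le2/p$, we have $\E\Delta\to0$.

Let $\phi(t)=\E e^{\ii tW}$. All pairs contribute equally to $\phi'$, so
\begin{align}\label{eq:ode}
\phi'(t)=\ii N\E\,\xi e^{\ii tW}=\ii N\E\,\xi e^{\ii t(W-\xi)}-t\int_0^1N\E\,\xi^2e^{\ii t(W-s\xi)}\,ds.
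\end{align}

For the first term, condition on $\mathcal G=\sigma(\U_3,\ldots,\U_p)$. Then $W_0$ is fixed, and $e^{\ii tL_i}=1+F(\U_i)$ with the same function $F$ for $i=1,2$. Since $\xi$ has conditional mean zero in each of its arguments, \eqref{eq:op} gives
\begin{align*}
\big|\E[\xi e^{\ii t(W-\xi)}\mid\mathcal G]\big|=\big|\E[\xi F(\U_1)F(\U_2)\mid\mathcal G]\big|\le\frac{\lambda t^2}{\sigma\sqrt N}\,\E[L_1^2\mid\mathcal G].
\end{align*}
The first term of \eqref{eq:ode} is therefore at most $\sqrt2\,t^2\lambda/\sigma$ in modulus.

In the second term, replace $W-s\xi$ by $W_0$. They differ by at most $\Delta$, so the integrand changes by at most $(2+|t|)\varepsilon_n$, where
\begin{align*}
\varepsilon_n=\E\left[\frac{h_{12}^2}{\sigma^2}\min(1,\Delta)\right].
\end{align*}
By independence, the new integrand is $N\E\,\xi^2e^{\ii tW_0}=\E e^{\ii tW_0}$, which is within $|t|\E\Delta$ of $\phi(t)$. Altogether,
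\begin{align*}
|\phi'(t)+t\phi(t)|\le\sqrt2\,t^2\lambda/\sigma+t^2\,\E\Delta+|t|(2+|t|)\varepsilon_n.
\end{align*}

We know that $\lambda/\sigma\to0$ and $\E\Delta\to0$. Under (b), the latter gives $\varepsilon_n\to0$ at once. Under (a), condition on $\U_1,\U_2$. Each $L_i$ is then a sum of $p-2$ independent centered terms of variance at most $\lambda/(N\sigma^2)$, by \eqref{eq:op}. Together with $|h_{12}|\le1$, this gives
\begin{align*}
\E[\Delta\mid\U_1,\U_2]\le\frac1{\sigma\sqrt N}+2\left(\frac{\lambda}{\sigma}\cdot\frac{2}{p\sigma}\right)^{1/2}.
\end{align*}
The right side is deterministic, so it bounds $\varepsilon_n$, and it tends to zero.

In both cases the derivative of $e^{t^2/2}\phi(t)$ tends to zero uniformly on compact sets. As $\phi(0)=1$, we conclude that $\phi(t)\to e^{-t^2/2}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sym} and~\ref{thm:gen}]
By Proposition~\ref{prop:var} it suffices to show that $W\dto N(0,1)$. By \eqref{eq:cond}, every subsequence has a further subsequence along which either $V_n(\alpha)\to\infty$ or $n^{(3-\alpha)/2}l(\sqrt n)\to0$. We may work along such a subsequence.

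In the first case, $2p^2\sigma^2\sim V_n(\alpha)\to\infty$, so (a) holds.

In the second case, $\alpha\ge3$ and $nq_n^2\to0$, by \eqref{eq:qn} if $\alpha=3$ and by Propositions~\ref{prop:q} and~\ref{prop:center} if $\alpha>3$. Hence $n^2\sigma^2\to2$. Since $\E X=0$ and $\E X^2=1$, we have $\|\bP\X_i\|^2/n\to1$ in probability and $\X_1\trans\bP\X_2=\sum_kX_{1k}X_{2k}+O_P(1)$. The classical CLT gives $\sqrt n\,\U_1\trans\U_2\dto G\sim N(0,1)$, and so
\begin{align*}
\frac{h_{12}^2}{\sigma^2}\dto\frac{(G^2-1)^2}{2}.
\end{align*}
Both sides are nonnegative with mean one, so (b) holds. Proposition~\ref{prop:clt} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stud}]
Put $v_n=(q_n^2+2/n)^{1/2}\sim\sqrt n\,\sigma$. Since $|(\bar Q^2+2/n)^{1/2}-v_n|\le|\bar Q-q_n|$, Proposition~\ref{prop:var} reduces the claim to $\E|\bar Q-q_n|=o(v_n)$. Use the same subsequences as above. If $p\sigma\to\infty$, then $0\le\|\U_i\|_4^4\le1$ gives
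\begin{align*}
\frac{\var(\bar Q)}{v_n^2}\le\frac{q_n}{pv_n^2}\le\frac1{pv_n}\to0.
\end{align*}
If $nq_n^2\to0$, then $\E|\bar Q-q_n|\le2q_n=o(n^{-1/2})=o(v_n)$.
\end{proof}

\end{document}
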